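\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{conjecture}{Conjecture}
\newtheorem{theorem}[conjecture]{Theorem}
\newtheorem{lemma}[conjecture]{Lemma}
\newtheorem{corollary}[conjecture]{Corollary}

\newcommand{\B}{\mathcal{B}}
\newcommand{\Bn}{\mathcal{B}(n)}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Se}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\parindent = 0cm
\parskip = .3cm

\title{The width of convex families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How narrow can a downset, or more generally a convex family, of a given size be? The Daykin-Frankl
inequality bounds the width in terms of the ground set; is there a bound that ignores the ground set
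altogether?\\

\noindent
We prove that a convex family of $2^x$ sets, where $x \ge 1$ is real, has width at least
$\binom{x}{(x-1)/2}$, with equality exactly for Boolean intervals of odd dimension. So the least width of a
convex family, or of a downset, of size $d$ is $(1+O(1/\log d))\, d\sqrt{2/(\pi\log_2 d)}$. This is the
asymptotic form of a conjecture of Goldwasser and of Duffus, Howard and Leader. We also prove in full the
conjecture of Duffus, Howard and Leader on heavy families. Our main tool is a sharp edge-isoperimetric
inequality for two consecutive levels of the Boolean lattice. It contains the partial shadow theorem of Chao
and Yu, and its proof is elementary.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Write $\Bn$ for the Boolean lattice of all subsets of $[n] = \{1, \ldots, n\}$. The {\it width} $w(\C)$ of a
family $\C \subseteq \Bn$ is the size of its largest antichain. The family is {\it convex} if it contains the
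interval $\{Z : X \subseteq Z \subseteq Y\}$ between any two of its members $X \subseteq Y$. The basic examples
are the {\it downsets}, the families closed under taking subsets. Sperner's theorem \cite{S} says that
$w(\Bn) = \binom{n}{\lfloor n/2 \rfloor}$, and in 1983 Daykin and Frankl \cite{DF} conjectured that no nonempty
convex $\C \subseteq \Bn$ is proportionally narrower than the whole lattice:
\begin{equation}\label{e:DF}
 w(\C)/|\C| \ \ge \ w(\Bn)/2^n .
\end{equation}
A short proof, by induction on the coordinates, was recently communicated by Williams \cite{W}.

The right side of (\ref{e:DF}) tends to zero as the ground set grows, so the inequality says little about a
family that is spread thinly over many points. In this paper we ask how small the width can be when only the
size $d = |\C|$ is given. A chain in $\C$ has at most $1 + \log_2 d$ members, which gives the easy bound
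$w(\C) \ge d/(1 + \log_2 d)$. For downsets there is a conjectured answer. The {\it binary downset} $\C(d)$
consists of the $d$ sets $X$ with $\sum_{i \in X} 2^{i-1} < d$.

\begin{conjecture}\label{c:binary}{\rm (Goldwasser; Duffus, Howard and Leader \cite[Conjecture 8]{DHL})}
Every downset $\D$ of size $d$ has $w(\D) \ge w(\C(d))$.
\end{conjecture}

Our main result (Theorem \ref{T:width}) is a smooth bound, related to this conjecture much as Lov\'asz's bound
\cite{L} is related to the Kruskal-Katona theorem. It holds for all convex families, on any ground set: for
real $x \ge 1$,
$$|\C| = 2^x \quad \Longrightarrow \quad w(\C) \ \ge \ \binom{x}{(x-1)/2} \ \ge \ |\C| \sqrt{\frac{2}{\pi (x+2)}} \, .$$
The first inequality is an equality precisely when $x$ is an odd integer and $\C$ is an interval. It follows
that, for every $d$, Conjecture \ref{c:binary} is true up to a factor $1 - O(1/\log d)$, even for convex
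families (Corollary \ref{C:binary}). We do not prove the exact conjecture for general $d$. We also show that
for odd $n$ the hypothesis $\C \subseteq \Bn$ in (\ref{e:DF}) can be weakened to $w(\C) \le w(\Bn)$
(Theorem \ref{T:ratio}).

Our argument does not use that of \cite{W}. We compare the levels of $\C$ with binomial coefficients, and show
that if the levels shrink too slowly then two consecutive ones contain a containment graph with large average
degrees. We then need to know that such a graph is large. For this we prove that a graph between two
consecutive levels, with average degree $a$ on one side and $b$ on the other, has at least
$\Gamma(a+b)/(\Gamma(a)\Gamma(b))$ edges (Theorem \ref{T:edges}). Any two complete consecutive levels give
equality.

This inequality has some history. If we assume a minimum degree on one side, it gives the partial shadow
conjecture of Bollob\'as and Eccles \cite{BE}. Chao and Yu \cite{CY} proved that conjecture by the polynomial
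method, as a consequence of their sharp bound for joints of lines, and they asked in \cite{CY2} for a proof that
avoids incidence geometry. Theorem \ref{T:edges} supplies one.

Finally, we settle another problem from \cite{DHL}. A family of $r$-sets is {\it heavy} if it is a largest
antichain of the downset that it generates. Duffus, Howard and Leader conjectured that the downset generated by
a heavy family of $t$ $r$-sets has size at most
\begin{equation}\label{e:heavy}
 \left[ \frac{2^{2r-2}-1}{\binom{2r-1}{r}} + 1 \right] t + 1 ,
\end{equation}
which is of order $t\sqrt{r}$ \cite[Conjecture 12]{DHL}. They proved this for $r \le 3$, and obtained the bound
$t(r/3 + 4\sqrt{r})$ in general. We prove the conjecture for all $r$ and find the extremal families for
$r \ge 3$ (Theorem \ref{T:heavy}).

Section \ref{S:edges} contains the inequality for two levels. In Section \ref{S:shadows} we use it to control
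the shadows in a convex family, and in Section \ref{S:width} we deduce the results on width. Heavy families are
treated in Section \ref{S:heavy}. Apart from standard facts about the gamma function, the proofs are
self-contained.

\section{Edges Between Two Levels}\label{S:edges}

We use binomial coefficients with real arguments,
$\binom{x}{y} = \Gamma(x+1)/(\Gamma(y+1)\Gamma(x-y+1))$. For fixed $x > 0$ this is a strictly log-concave
function of $y \in (-1, x+1)$, symmetric about $x/2$. It equals $1$ at $y = 0$ and $y = x$, and so is less than
$1$ when $y \notin [0,x]$. Euler's product for the gamma function gives
\begin{equation}\label{e:euler}
 \binom{a+b}{a} = \prod_{m \ge 1} \left( 1 - \frac{ab}{(m+a)(m+b)} \right)^{-1} \qquad (a, b \ge 0).
\end{equation}
Hence $\binom{a+b}{a}$ is nondecreasing in each of $a$ and $b$, and strictly increasing in one when the other
is positive. For $a, b > 0$ put
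$$\Phi(a,b) = \frac{\Gamma(a+b)}{\Gamma(a)\Gamma(b)} = \frac{ab}{a+b} \binom{a+b}{a} .$$

\begin{lemma}\label{L:convex}
The function $(u,v) \mapsto \log \Phi(1/u, 1/v)$ is convex on $(0,\infty)^2$, and strictly decreasing in each
variable.
\end{lemma}

\begin{proof}
By (\ref{e:euler}),
$$\log \Phi(1/u, 1/v) = -\log(u+v) + \sum_{m \ge 1} \sum_{j \ge 1} \frac{1}{j} (1+mu)^{-j} (1+mv)^{-j} .$$
Every term is strictly decreasing in each variable. The first term is convex, and each of the others is the
exponential of a convex function.
\end{proof}

Let $\G$ be a family of $k$-sets and $\F$ a family of $(k+1)$-sets. An {\it edge} is a pair $X \subset Y$ with
$X \in \G$ and $Y \in \F$. If there are $e$ edges, then the {\it average degrees} of $(\G, \F)$ are
$a = e/|\G|$ and $b = e/|\F|$.

\begin{theorem}\label{T:edges}
If $(\G,\F)$ has $e \ge 1$ edges and average degrees $a$ and $b$, then $e \ge \Phi(a,b)$. In particular, if
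$a, b \ge 1$ then
$$|\G| \ge \binom{a+b-1}{a} \qquad \text{and} \qquad |\F| \ge \binom{a+b-1}{b} .$$
\end{theorem}

Levels $k$ and $k+1$ of $\Bn$ have $a = n-k$ and $b = k+1$, and they give equality.

We shall pick a random member of $\F$ by a competition, and bound the probability that any given set wins. The
competitors are first given weights. These play the part of the `handicaps' that Yu and Zhao \cite{YZ}
introduced for the joints problem, and we obtain them by matrix scaling (cf.~\cite{Si}).

\begin{proof}
Deleting a member of $\F$ that lies in no edge increases $\Phi(a,b)$, so we may assume that each $Y \in \F$ has
degree $b_Y \ge 1$. The polynomial
$$\Phi(z, b_Y) = z(z+1) \cdots (z + b_Y - 1)/(b_Y - 1)!$$
takes the value $b_Y \le e$ at $z = 1$, so there is a real $a_Y \ge 1$ with $\Phi(a_Y, b_Y) = e$. It is enough
to show that
\begin{equation}\label{e:hall}
 \sum_{Y \in \F} b_Y / a_Y \ \le \ |\G| .
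\end{equation}
Indeed, average the points $(1/a_Y, 1/b_Y)$ with weights $b_Y/e$. The average has second coordinate $1/b$, and
by (\ref{e:hall}) its first coordinate is at most $1/a$. So Lemma \ref{L:convex} gives
$\log \Phi(a,b) \le \sum_Y (b_Y/e) \log \Phi(a_Y, b_Y)$, that is, $\Phi(a,b) \le e$.

Suppose that (\ref{e:hall}) fails. For $\Se \subseteq \F$, write $N(\Se)$ for its neighborhood in $\G$. Choose a
minimal $\Se \subseteq \F$ such that $\sum_{Y \in \Se} b_Y/a_Y > |N(\Se)|$. Choose $c > 1$ so that the numbers
$\sigma_Y = b_Y/(c a_Y)$, $Y \in \Se$, have sum $|N(\Se)|$. By minimality, there is an $\varepsilon > 0$ such
that
\begin{equation}\label{e:strict}
 \sum_{Y \in \Se'} \sigma_Y \ \le \ |N(\Se')| - \varepsilon \qquad \text{whenever } \emptyset \ne \Se' \subsetneq \Se .
\end{equation}

{\bf (A).} There are positive weights $u_Y$, $Y \in \Se$, with the following property. For each edge
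$X \subset Y$ with $Y \in \Se$, let
$$p_{XY} = u_Y \Big/ \sum_{Y' \in \Se,\ Y' \supset X} u_{Y'} .$$
Then $\sum_X p_{XY} = \sigma_Y$ for every $Y \in \Se$.

To see this, consider the function on $\mathbb{R}^{\Se}$ given by
$$g(h) = \sum_{X \in N(\Se)} \log \Big( \sum_{Y \in \Se,\ Y \supset X} \exp (h_Y) \Big) - \sum_{Y \in \Se} \sigma_Y h_Y .$$
It is unchanged when a constant is added to all coordinates. Suppose that $\min h = 0$, and let
$\Se_s = \{Y \in \Se : h_Y > s\}$. Bounding each logarithm below by the largest $h_Y$ that appears in it, and
using (\ref{e:strict}), we get
$$g(h) \ \ge \ \int_0^{\max h} \Big( |N(\Se_s)| - \sum_{Y \in \Se_s} \sigma_Y \Big) \, ds \ \ge \ \varepsilon \max h .$$
Hence $g$ attains its minimum at some $h$. The partial derivatives vanish there, and this is {\bf (A)} with
$u_Y = \exp(h_Y)$.

Now attach independent exponential random variables $\xi_i$ of rate $1$ to the points $i$ of the ground set.
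The {\it winner} is the set $Y \in \Se$ that minimizes $u_Y^{-1} \prod_{i \in Y} \xi_i$. It is almost surely
unique.

{\bf (B).} Each $Y \in \Se$ wins with probability less than $b_Y/e$.

For each of the $b_Y$ neighbors $X = Y - \{i\}$ of $Y$, let
$$M_X = \min \big\{ \xi_j \, u_Y / u_{X \cup \{j\}} \ : \ j \notin Y, \ X \cup \{j\} \in \Se \big\} .$$
This is an exponential variable of rate $1/p_{XY} - 1$. (If there is no such $j$, then the rate is $0$ and
$M_X = \infty$.) An exponential variable $M$ of rate $\rho \ge 0$ satisfies
$\E (1 - \exp(-M))^{q} = \prod_{m=1}^{q} m/(m+\rho)$ for each positive integer $q$, by the beta integral. Thus
$$\E \big( 1 - \exp(-M_X) \big)^{b_Y} = \psi(p_{XY}), \qquad \text{where} \quad
  \psi(p) = \prod_{m=1}^{b_Y} \frac{mp}{1 + (m-1)p} .$$
Each factor of $\psi$ is positive and concave on $(0,1]$, so $\log \psi$ is concave.

If $Y$ wins, then $\xi_i \le M_X$ for every neighbor $X = Y - \{i\}$. The variables $M_X$ depend only on the
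$\xi_j$ with $j \notin Y$. We condition on these, and then apply H\"older's inequality, Jensen's inequality
and {\bf (A)}:
$$\mathbb{P}(Y \text{ wins}) \ \le \ \E \prod_X \big( 1 - \exp(-M_X) \big)
  \ \le \ \prod_X \psi(p_{XY})^{1/b_Y} \ \le \ \psi(\sigma_Y / b_Y) .$$
Finally, $\psi(\sigma_Y/b_Y) = \psi(1/(c a_Y)) = b_Y / \Phi(c a_Y, b_Y) < b_Y/e$. This proves {\bf (B)}.

Summing {\bf (B)} over $\Se$ gives $1 < \sum_{Y \in \Se} b_Y/e \le 1$. This contradiction establishes
(\ref{e:hall}).
\end{proof}

We note two consequences, which are not needed later. The first is the inequality of Chao and Yu \cite{CY}. The
second concerns the density of subgraphs of two levels, a question studied by Axenovich, Martin and Winter
\cite{AMW} and by Axenovich and Sagdeev \cite{AS}. It is sharp for every positive integer $\delta$, as the two
middle levels of $\B(2\delta - 1)$ show.

\begin{corollary}\label{C:partial}
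Let $\G$ be a family of $k$-sets and $\F$ a family of $(k+1)$-sets.

{\rm (i)} Let $s$ be a positive integer and $x \ge s$ a real. If $|\F| = \binom{x}{s}$ and each member of $\F$
contains at least $s$ members of $\G$, then $|\G| \ge \binom{x}{s-1}$.

{\rm (ii)} If the containment graph on $\G \cup \F$ has average degree $\delta > 0$, then
$|\G| + |\F| \ge \binom{2\delta}{\delta}$.
\end{corollary}

\begin{proof}
In (i) we have $b \ge s$. If $|\G| < \binom{x}{s-1}$ then $a = b|\F|/|\G| > x - s + 1$, and so
$|\F| \ge \binom{a+b-1}{b} > \binom{x}{s}$, a contradiction. In (ii) we have $1/a + 1/b = 2/\delta$. Since
$\Phi$ is symmetric, Lemma \ref{L:convex} gives
$e \ge \Phi(a,b) \ge \Phi(\delta,\delta) = \frac{\delta}{2} \binom{2\delta}{\delta}$, and the number of
vertices is $2e/\delta$.
\end{proof}

\section{Shadows in a Convex Family}\label{S:shadows}

Let $\C \subseteq \Bn$ be convex. For an integer $k$, {\it level} $k$ of $\C$ is the (possibly empty) family
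$\C_k$ of its members of size $k$. Shadows are taken inside $\C$: for $\F \subseteq \C_k$, we write $\Delta \F$
for the members of $\C_{k-1}$ contained in some member of $\F$, and $\nabla \F$ for the members of $\C_{k+1}$
containing some member of $\F$. Define
$$\lambda_k(\C) = \max \left\{ \frac{|\F|}{|\Delta \F|} \ : \ \emptyset \ne \F \subseteq \C_{k+1} \right\},$$
with $\lambda_k(\C) = 0$ if $\C_{k+1}$ is empty. By convexity, $\lambda_k(\C) = \infty$ exactly when $\C_{k+1}$
contains a minimal element of $\C$. The family $\C^c = \{[n] - X : X \in \C\}$ is also convex, so everything
that we prove about lower shadows can be applied to upper shadows.

Our first lemma relates two consecutive ratios. It starts from a comparison of degrees along a chain, which
appears at the end of the proof of \cite[Theorem 10]{DHL}.

\begin{lemma}\label{L:local}
Let $\C$ be convex, and suppose that $\lambda = \lambda_k(\C)$ is positive and finite and that
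$\lambda_{k-1}(\C) \le \mu < \infty$. Then there is a nonempty $\F \subseteq \C_{k+1}$ such that the average
degrees $a, b$ of $(\Delta \F, \F)$ are at least $1$ and satisfy
$$a = \lambda b \qquad \text{and} \qquad a + 1 \le \mu (b-1) .$$
In particular, $\lambda < \mu$.
\end{lemma}

\begin{proof}
Choose $\F$ attaining the maximum in the definition of $\lambda$, and let $\G = \Delta \F$ and
$\HH = \Delta \G$. Then $a = \lambda b$. As $\lambda$ is finite, every member of $\F \cup \G$ lies in an edge of
$(\G,\F)$, so $a, b \ge 1$. Let $(\G,\F)$ have $e$ edges and let $(\HH,\G)$ have $e'$ edges. Write $d^+$ and
$d^-$ for the numbers of upper and lower neighbors of a set within $\F \cup \G \cup \HH$.

Suppose that $Z \subset X \subset Y$, with $Z \in \HH$, $X \in \G$ and $Y \in \F$. The other set strictly
between $Z$ and $Y$ lies in $\C$, and hence in $\G$. Varying $Z$ with $X$ and $Y$ fixed, and then varying $Y$
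with $Z$ and $X$ fixed, we find that
\begin{equation}\label{e:degrees}
 d^-(Y) \ge d^-(X) + 1 \qquad \text{and} \qquad d^+(Z) \ge d^+(X) + 1
\end{equation}
for every edge $X \subset Y$ of $(\G,\F)$ and every edge $Z \subset X$ of $(\HH,\G)$.

For any $\G' \subseteq \G$, the shadow of $\F - \nabla \G'$ lies in $\G - \G'$. So
$|\F - \nabla \G'| \le \lambda(|\G| - |\G'|)$, that is, $\lambda |\G'| \le |\F \cap \nabla \G'|$. We take
$\G' = \{X \in \G : d^-(X) + 1 \ge s\}$. By (\ref{e:degrees}), every $Y \in \F \cap \nabla \G'$ has
$d^-(Y) \ge s$. Summing over $s \ge 1$ gives
$$\lambda (e' + |\G|) \le e .$$
Similarly, we have $|\G'| \le \mu |\Delta \G'|$ for $\G' = \{X \in \G : d^+(X) + 1 \ge s\}$, and every
$Z \in \Delta \G'$ has $d^+(Z) \ge s$. Summing over $s \ge 1$ gives
$$e + |\G| \le \mu e' .$$
The first of these inequalities says that $e'/|\G| \le b - 1$, and the second that $a + 1 \le \mu e'/|\G|$.
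Thus $a + 1 \le \mu(b-1)$, and in particular $\lambda b = a < \mu b$.
\end{proof}

We now combine this with Theorem \ref{T:edges}. Note that $\binom{x}{y+1} / \binom{x}{y} = (x-y)/(y+1)$. The
next lemma says that once a convex family has fallen behind the binomial coefficients, both in size and in rate
of growth, it never catches up.

\begin{lemma}\label{L:compare}
Let $x \ge 1$, $0 \le y \le x$ and $0 < t \le 1$ be reals. Let $\C$ be a convex family with no minimal element
above level $k$, and suppose that
\begin{equation}\label{e:behind}
 |\C_k| \le t \binom{x}{y} \qquad \text{and} \qquad \lambda_k(\C) \le \frac{x-y}{y+1} .
\end{equation}
If $j \ge 0$ and $\C_{k+j}$ is nonempty, then $y + j \le x$, and {\rm (\ref{e:behind})} holds with $k+j$ and
$y+j$ in place of $k$ and $y$.
\end{lemma}

\begin{proof}
If $\C_{k+j}$ is nonempty then so are all levels from $k$ to $k+j$. By induction, it is therefore enough to
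treat $j = 1$. Put $z = y+1$ and $\mu = (x-z+1)/z$. Since $\C_{k+1}$ is nonempty, (\ref{e:behind}) gives $y < x$
and
$$1 \le |\C_{k+1}| \le \mu |\C_k| \le t \binom{x}{z} .$$
In particular $\binom{x}{z} \ge 1$, so $z \le x$.

The ratio $\lambda = \lambda_{k+1}(\C)$ is finite. Suppose that $\lambda > (x-z)/(z+1)$. Lemma \ref{L:local}
provides $\F \subseteq \C_{k+2}$ for which the average degrees of $(\Delta \F, \F)$ satisfy $a = \lambda b$ and
$$(\mu - \lambda) b \ \ge \ \mu + 1 \ = \ \frac{x+1}{z} .$$
On the other hand,
$$\mu - \lambda \ < \ \frac{x-z+1}{z} - \frac{x-z}{z+1} \ = \ \frac{x+1}{z(z+1)} .$$
Hence $b - 1 > z$, and then $a = \lambda b > x - z$. By Theorem \ref{T:edges},
$$|\C_{k+1}| \ \ge \ |\Delta \F| \ \ge \ \binom{a+b-1}{a} \ > \ \binom{x}{z},$$
a contradiction.
\end{proof}

\section{The Minimum Width of a Convex Family}\label{S:width}

For real $x \ge 1$ let
$$W(x) = \binom{x}{(x-1)/2} .$$
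This function is strictly increasing, by (\ref{e:euler}), and $W(n) = w(\Bn)$ for odd $n$. To add up the bounds
given by Lemma \ref{L:compare}, we need a version of the binomial theorem. It comes from the usual recurrence
for the incomplete beta function.

\begin{lemma}\label{L:sum}
For all reals $x \ge 1$ and $y$,
$$\sum_{z \in (y + \mathbb{Z}) \cap [0,x]} \binom{x}{z} \ \le \ 2^x ,$$
with equality only if $x$ and $y$ are integers.
\end{lemma}

\begin{proof}
Let $I(0) = 1$ and $I(x+1) = 0$, and for $0 < z < x+1$ let
$$I(z) = \Phi(z, x-z+1) \int_0^{1/2} s^{z-1} (1-s)^{x-z} \, ds .$$
In the last case $0 < I(z) < 1$, by the beta integral. Integrating the derivative of
$\binom{x}{z} s^z (1-s)^{x-z}$ from $s = 0$ to $s = 1/2$, we obtain $2^{-x} \binom{x}{z} = I(z) - I(z+1)$ for
$0 \le z \le x$. So the sum telescopes to $2^x (I(z_0) - I(z_1 + 1))$, where $z_0$ and $z_1$ are the least and
greatest values of $z$. This is at most $2^x$, with equality only if $z_0 = 0$ and $z_1 = x$.
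\end{proof}

We can now prove a form of the Daykin-Frankl inequality in which the ground set plays no part.

\begin{theorem}\label{T:ratio}
Let $x \ge 1$ be real, and let $\C$ be a convex family with $w(\C) \le W(x)$. Then
$$|\C| \ \le \ \frac{2^x}{W(x)} \, w(\C) .$$
\end{theorem}

\begin{proof}
We use induction on $|\C|$, the empty family being trivial. The plan is to split off a part $\Po$ of $\C$ to
which Lemma \ref{L:compare} applies in both directions.

Let $\theta = (x-1)/(x+3)$, and let $k$ be the largest integer with $\lambda_k(\C) > \theta$. There is such an
integer, since the lowest nonempty level of $\C$ gives an infinite ratio. Note that $\C$ has no minimal element
above level $k+1$. Put $\mu = \min(\lambda_k(\C), 1)$, so that $\theta < \mu \le 1$.

Choose $\F \subseteq \C_{k+1}$ to maximize $|\F| - \mu |\Delta \F|$. As $\mu \le \lambda_k(\C)$, we may take
$\F$ to be nonempty. Let $\G = \Delta \F$. Comparing $\F$ with $\F \cup \F'$ and with $\F - \nabla \G'$, we see
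that
\begin{align}
 |\F'| &\le \mu \, |\Delta \F' - \G| && \text{for all } \F' \subseteq \C_{k+1} - \F, \label{e:outside}\\
 \mu \, |\G'| &\le |\F \cap \nabla \G'| && \text{for all } \G' \subseteq \G. \label{e:inside}
\end{align}

Let $\Po$ consist of the members of $\C$ that are contained in a member of $\F$, together with those $X \in \C$
above level $k+1$ such that every member of $\C_{k+1}$ contained in $X$ belongs to $\F$. Let $\Q = \C - \Po$.
The family $\Po$ is closed downwards in $\C$: if $Z \subset X$ are members of $\C$ with $|Z| \le k+1 < |X|$,
then by convexity some member of $\C_{k+1}$ lies between them. Hence $\Po$ and $\Q$ are both convex, and
$\lambda_j(\Po) \le \lambda_j(\C)$ for all $j$. Also, $\Po_{k+1} = \F$ and $\Po_k = \G$.

Let $p = k$ if $\mu < 1$, and let $p = k+1$ if $\mu = 1$. In either case $\Po_p$ is nonempty.

{\bf (1)} We have $w(\C) \ge |\Po_p| + w(\Q)$.

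By (\ref{e:outside}), $\lambda_k(\Q) \le 1$. Every member of $\Q$ above level $k+1$ contains a member of
$\Q_{k+1}$, so $\lambda_j(\Q)$ is finite for $j > k$. Lemma \ref{L:local} now shows inductively that
$\lambda_j(\Q) \le 1$ for all $j \ge k$. As in Sperner's argument, if an antichain of $\Q$ reaches above level
$k$, then replacing its top level by the shadow of that level in $\Q$ gives an antichain that is at least as
large. So $\Q$ has an antichain of size $w(\Q)$ whose members have size at most $k$. None of them is contained
in a member of $\Po_p$, because $\Po$ is closed downwards in $\C$. None of them properly contains a member of
$\Po_p$, because $p \ge k$. This proves {\bf (1)}.

{\bf (2)} We have $|\Po| \le 2^x |\Po_p| / W(x)$.

Define $y$ by $(x-y)/(y+1) = \mu$. Since $\theta < \mu \le 1$, we have $(x-1)/2 \le y < (x+1)/2$, with
$y = (x-1)/2$ when $\mu = 1$. Let $z = y + p - k$. Then $(x-1)/2 \le z \le (x+1)/2$, so
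\begin{equation}\label{e:t}
 t := \frac{|\Po_p|}{\binom{x}{z}} \ \le \ \frac{|\Po_p|}{W(x)} \ \le \ 1 .
\end{equation}
We claim that, for every integer $j$,
\begin{equation}\label{e:levels}
 \Po_{k+j} \ne \emptyset \quad \Longrightarrow \quad 0 \le y + j \le x \ \text{ and } \ |\Po_{k+j}| \le t \binom{x}{y+j} .
\end{equation}

We first work upwards from level $p$. If $\mu < 1$, then $\lambda_p(\Po) \le \lambda_k(\C) = \mu$ and $z = y$.
If $\mu = 1$, then $\lambda_p(\Po) \le \lambda_{k+1}(\C) \le \theta$ and $z = (x+1)/2$. In both cases
$\lambda_p(\Po) \le (x-z)/(z+1)$, and $\Po$ has no minimal element above level $p$. So Lemma \ref{L:compare}
gives (\ref{e:levels}) whenever $k + j \ge p$. In particular, $y + 1 \le x$ and $|\F| \le t \binom{x}{y+1}$.

Next we work downwards from level $k+1$. Let $y' = x - y - 1$, so that $0 \le y' \le x$ and
$|\F| \le t \binom{x}{y'}$. The complements of the members of $\F$ form a level of $\Po^c$, say level $k'$. As
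$\Po$ has no maximal element below level $k+1$, the family $\Po^c$ has no minimal element above level $k'$. By
(\ref{e:inside}),
$$\lambda_{k'}(\Po^c) \ \le \ \frac{1}{\mu} \ = \ \frac{x - y'}{y' + 1} .$$
Thus Lemma \ref{L:compare}, applied to $\Po^c$, gives (\ref{e:levels}) for all $j \le 1$. This proves the claim.
Lemma \ref{L:sum} now gives $|\Po| \le t 2^x$, and {\bf (2)} follows from (\ref{e:t}).

Since $\Q$ is a smaller convex family with $w(\Q) \le W(x)$, the induction hypothesis, {\bf (1)} and {\bf (2)}
together give
\begin{equation}\label{e:total}
 |\C| = |\Po| + |\Q| \ \le \ \frac{2^x}{W(x)} \big( |\Po_p| + w(\Q) \big) \ \le \ \frac{2^x}{W(x)} \, w(\C) ,
\end{equation}
as required.
\end{proof}

By Sperner's theorem, the case $x = n$ of Theorem \ref{T:ratio} contains (\ref{e:DF}) when $n$ is odd. When $n$
is even it gives (\ref{e:DF}) only up to a factor $1 - O(1/n)$. Here is our main result.

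\begin{theorem}\label{T:width}
Let $\C$ be a convex family with $|\C| = 2^x$, where $x \ge 1$ is real. Then
$$w(\C) \ \ge \ \binom{x}{(x-1)/2} .$$
Equality holds if and only if $x$ is an odd integer and $\C$ is an interval.
\end{theorem}

\begin{proof}
If $w(\C) < W(x)$, then Theorem \ref{T:ratio} gives $|\C| < 2^x$. This proves the inequality. Intervals of odd
dimension give equality, by Sperner's theorem.

Conversely, suppose that $w(\C) = W(x)$, and use the notation of the preceding proof. Then (\ref{e:total}) is
an equality, and hence so is {\bf (2)}. Equality in Lemma \ref{L:sum} shows that $x$, $y$ and $z$ are integers.
Equality in the first inequality of (\ref{e:t}) shows that $z = (x \pm 1)/2$, so $x$ is odd. Moreover,
$|\Po_{k+j}| = t \binom{x}{y+j}$ whenever $0 \le y + j \le x$, so $\Po$ occupies exactly $x+1$ consecutive
levels.

Let $i \ge p$ be one of these levels other than the top one. Lemma \ref{L:compare} gives
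$\lambda_i(\Po) \le |\Po_{i+1}|/|\Po_i|$, so the shadow of $\Po_{i+1}$ is the whole of $\Po_i$. Also, $\Po$ has
no maximal element below level $k+1$. Thus all maximal elements of $\Po$ lie in its top level. So a set in the
bottom level is contained in a set in the top level. The interval between these two sets lies in $\C$ and has
$2^x$ members, so it is $\C$.
\end{proof}

It remains to compare this bound with the width of the binary downset.

\begin{corollary}\label{C:binary}
Every convex family $\C$ of size $d \ge 2$ satisfies
$$w(\C) \ \ge \ d \sqrt{\frac{2}{\pi (\log_2 d + 2)}} \ \ge \ \left( 1 - O\Big( \frac{1}{\log d} \Big) \right) w(\C(d)) .$$
Thus the minimum width of a convex family of size $d$, and that of a downset of size $d$, are both
$(1 + O(1/\log d)) \, d \sqrt{2/(\pi \log_2 d)}$. If $d \in \{2^n, 2^n + 1, 2^n + 2\}$ with $n$ odd, then
$w(\C) \ge w(\C(d))$.
\end{corollary}

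\begin{proof}
Let $x = \log_2 d$. The duplication formula and the log-convexity of the gamma function give
$$\frac{W(x)}{2^x} = \frac{\Gamma(x/2 + 1)}{\sqrt{\pi} \, \Gamma(x/2 + 3/2)} \ \ge \ \sqrt{\frac{2}{\pi(x+2)}} ,$$
so the first inequality follows from Theorem \ref{T:width}.

If $d = \sum_i 2^{k_i}$ with the $k_i$ distinct, then $\C(d)$ is a disjoint union of intervals of dimensions
$k_i$. Therefore $w(\C(d)) \le \sum_i w(\B(k_i))$. The terms with $k_i < x/2$ contribute $O(\sqrt{d})$. For
$x/2 \le k \le x$ we have
$$w(\B(k)) \ \le \ 2^k \sqrt{\frac{2}{\pi k}} \ \le \ 2^k \sqrt{\frac{2}{\pi x}} \left( 1 + \frac{x-k}{x} \right).$$
Since $\sum_i 2^{k_i} (x - k_i) = O(d)$, we get $w(\C(d)) \le (1 + O(1/x)) \, d \sqrt{2/(\pi x)}$. This gives
the second inequality and the asymptotic formula.

Finally, let $n$ be odd. If $d = 2^n$ then $w(\C) \ge W(n) = w(\C(d))$. If $d$ is $2^n + 1$ or $2^n + 2$, then
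$w(\C) > W(n)$, while $\C(d)$ is the union of $\Bn$ and a chain and so has width at most $W(n) + 1$.
\end{proof}

\section{The Downset Generated by a Heavy Family}\label{S:heavy}

In a downset, a $k$-set has exactly $k$ lower neighbors. This bounds one of the average degrees in Lemma
\ref{L:local} directly, and that is all we need for the problem on heavy families. We obtain a sharp bound for
each level separately.

\begin{theorem}\label{T:heavy}
Let $r, t \ge 1$, let $\T$ be a heavy family of $t$ $r$-sets, and let $\D$ be the downset that it generates.
Then
$$|\D_k| \ \le \ t \binom{2r-1}{k} \Big/ \binom{2r-1}{r} \qquad (0 \le k \le r),$$
and $|\D|$ is at most {\rm (\ref{e:heavy})}. For $r \ge 3$, $|\D|$ equals {\rm (\ref{e:heavy})} if and only if
$\T$ consists of all $r$-subsets of some pairwise disjoint sets of size $2r-1$.
\end{theorem}

\begin{proof}
For $0 \le k < r$, let $\nu_k$ be the maximum of $|\G|/|\nabla \G|$ over nonempty $\G \subseteq \D_k$. Thus
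$\nu_k = \lambda_{n-k-1}(\D^c)$, and this number is positive and finite.

{\bf Claim.} We have $\nu_k \le (k+1)/(2r-1-k)$ for $0 \le k < r$.

We use downward induction on $k$. For $\G \subseteq \D_{r-1}$, the family $(\T - \nabla \G) \cup \G$ is an
antichain. Since $\T$ is heavy, it follows that $\nu_{r-1} \le 1$, which is the case $k = r-1$.

Suppose that $k \ge 1$ and $\nu_k \le \mu = (k+1)/(2r-1-k)$. Apply Lemma \ref{L:local} to $\D^c$, with
$\lambda = \nu_{k-1}$. After taking complements, we obtain a family $\F \subseteq \D_{k-1}$ and numbers $a, b$
with $a = \nu_{k-1} b$ and $a + 1 \le \mu(b-1)$. Here $a$ is the average number of members of $\F$ contained in
a member of $\nabla \F$, so $a \le k$. Hence
$$\frac{1}{\nu_{k-1}} = \frac{b}{a} \ \ge \ \frac{1}{\mu} + \frac{1 + 1/\mu}{a}
  \ \ge \ \frac{2r-1-k}{k+1} + \frac{2r}{k(k+1)} = \frac{2r-k}{k} .$$
This proves the Claim.

Since $|\D_k| \le \nu_k |\D_{k+1}|$ and $|\D_r| = t$, the bounds on the levels follow. Adding them, and using
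$|\D_0| = 1$ and $\sum_{k=1}^{r-1} \binom{2r-1}{k} = 2^{2r-2} - 1$, we obtain (\ref{e:heavy}). As observed in
\cite{DHL}, the families described in the theorem are heavy and attain this bound.

Now suppose that $r \ge 3$ and that $|\D|$ equals (\ref{e:heavy}). Then the bounds on levels $1$, $2$ and $3$
are attained. With $s = r-1$, this gives
$$|\D_2| = s |\D_1| \qquad \text{and} \qquad 3|\D_3| = (2s-1) |\D_2| .$$
Regard $\D_2$ as a graph with vertex set $\D_1$. By the Claim, every vertex set $U$ meets at least $s|U|$
edges. Passing to complements, every vertex set $S$ spans at most $s|S|$ edges. Let $S_j$ be the set of vertices
of degree at least $j$, and let $e(S_j)$ be the number of edges that it spans. An edge $uv$ lies in at most
$\min(\deg u, \deg v) - 1$ triangles, so
$$2s|\D_2| = 3|\D_3| + |\D_2| \le \sum_{uv \in \D_2} \min(\deg u, \deg v)
  = \sum_{j \ge 1} e(S_j) \le s \sum_{j \ge 1} |S_j| = 2s|\D_2| .$$
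Equality holds throughout. So adjacent vertices of the same degree have the same closed neighborhood, and the
set $S$ of vertices of maximum degree spans exactly $s|S|$ edges. It follows that $S$ induces a disjoint union
of cliques. Each such clique $K$ spans exactly $s|K|$ edges, and so $|K| = 2s+1$.

A vertex outside $K$ with a neighbor in $K$ would be joined to all of $K$, and together with $K$ it would span
more than $s(|K|+1)$ edges. Hence each $K$ is a component, and the maximum degree is $2s$. As this is also the
average degree, the graph is a disjoint union of cliques of order $2r-1$. Every member of $\T$ lies in one of
these cliques. Since $t = \binom{2r-1}{r} |\D_1| / (2r-1)$, all of their $r$-subsets belong to $\T$.
\end{proof}

\end{document}
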